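\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{maintheorem}{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{notation}[definition]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\jac}{\mathcal{J}_{X/C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bOm}{\overline{\Omega}{}^k}
\newcommand{\bTh}{\overline{\Theta}{}^k}
\newcommand{\omk}{\Omega^k(\log X/C)}
\newcommand{\derk}{\mathrm{Der}^k(-\log X)}
\DeclareMathOperator{\Hom}{Hom}
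\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\projdim}{projdim}

\title{A short proof of Pol's characterization of freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D.~Pol proved that the multi-logarithmic $k$-forms along a reduced subspace of pure codimension $k$ and positive dimension form a module of projective dimension at least $k-1$, and that equality characterizes the free subspaces. We give a short self-contained proof. Modulo the equations of a complete intersection containing the subspace, the multi-logarithmic forms and vector fields are the annihilators of each other in two dual free modules. By the basic lemma of linkage, one of the two quotients is maximal Cohen-Macaulay if and only if the other one is, and the Auslander-Buchsbaum formula turns this statement into the theorem. The argument also applies to forms of higher degree.
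\end{abstract}

\maketitle

\section{Introduction}

K.~Saito attached to a reduced hypersurface a module of logarithmic $1$-forms and a module of logarithmic vector fields, and showed that each is the dual of the other (see \cite[(1.6)]{Sai80}). They are therefore free at the same time, in which case the hypersurface is a \emph{free divisor}. By results of H.~Terao \cite{Ter80} and A.G.~Aleksandrov \cite{Ale88}, this happens exactly when the Jacobian ideal is a Cohen-Macaulay module.

The last condition was adopted as a definition of freeness by M.~Granger and M.~Schulze for complete intersections \cite{GS12}, and by D.~Pol for equidimensional subspaces \cite{Pol20}. In codimension $k$, the role of the logarithmic $1$-forms is played by the multi-logarithmic $k$-forms of \cite{Ale12} and \cite{Ale14}, which are defined with the help of a complete intersection. The main theorem of \cite{Pol20} says that these forms still detect freeness (see theorem~\ref{thm:main} for the full statement).

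\begin{maintheorem}[Pol]
Let $X\subseteq(\C^m,0)$ be a reduced subspace of pure codimension $k$, with $0<k<m$, and let $C\supseteq X$ be a reduced complete intersection of codimension $k$. Then
$$\projdim\omk\geqslant k-1,$$
and equality holds if and only if $X$ is free.
\end{maintheorem}

The condition $k<m$ is implicit in \cite{Pol20}. It only excludes the case of a point, which is settled in remark~\ref{rem:point}.

\medskip

We know of two proofs of this theorem. The original one starts from the residue sequence
$$0\to\tfrac1f\,\ci_C\Omega^k\to\omk\to\mathcal{R}_X\to0,$$
where $f$ is the product of the equations of $C$. When $X$ is free, the outer terms have projective dimensions $k-1$ and $k$, so that the depth lemma only gives the bound $k$ for the middle term. To gain one unit, Pol computes a connecting morphism in the long exact sequence of $\Ext$, by means of a Koszul complex, an injective resolution and a change of rings spectral sequence (see \cite[\S4.3]{Pol20}). The second proof is due to M.~Schulze and L.~Tozzo \cite{ST18}. They develop a general duality over Gorenstein rings for sequences of this shape, and they treat forms of higher degree as well. Their argument also identifies the connecting morphism through injective resolutions and spectral sequences (see \cite[\S2.3]{ST18}).

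\medskip

We work instead with the cokernel of the inclusion $\omk\subseteq\frac1f\Omega^k$. Since $\frac1f\Omega^k$ is free, the depth of this cokernel determines the projective dimension of $\omk$ exactly, and there is no connecting morphism to compute. It turns out that this cokernel is linked over $\co_C$ to the Jacobian ideal. The two implications of the theorem then become two applications of one short lemma. The proof uses neither residues nor the fundamental form of $X$, makes no distinction between $k=1$ and $k\geqslant2$, and relies on no result of \cite{Pol20} or \cite{ST18}. Its prerequisites are the Jacobian criterion, the depth lemma, the Auslander-Buchsbaum formula and the Gorenstein property of complete intersections.

Both ingredients have predecessors. Proposition~\ref{prop:ann} is the perfect pairing of \cite[Proposition 3.4]{Pol20} read modulo $\ci_C$. We prove it directly, by the linear algebra which underlies \cite[(1.1)]{Sai80} and \cite[\S3, Theorem 1]{Ale12}. Lemma~\ref{lem:link} is the argument by which C.~Peskine and L.~Szpiro \cite{PS74} show that linkage preserves the Cohen-Macaulay property, with a free module in place of the ring. Linkage of modules is studied in \cite{YI00} and \cite{MS04}. Our contribution is the observation that these two statements suffice.

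\medskip

Section~\ref{sec:def} recalls the definitions. The two ingredients are proved in section~\ref{sec:dual}, and the theorem is deduced in section~\ref{sec:free}. Section~\ref{sec:rem}, which is not needed for the proof, deals with higher degrees, multi-residues and an example.

\section{Multi-logarithmic forms and vector fields}
\label{sec:def}

\begin{notation}
Let $S=(\C^m,0)$ and $\co_S=\C\{x_1,\ldots,x_m\}$. We write $\Omega^q$ and $\Theta^q$ for the free $\co_S$-modules of holomorphic $q$-forms and $q$-vector fields. They are dual to each other under the evaluation $\langle\delta,\omega\rangle$.

We fix a reduced subspace $X\subseteq S$ of pure codimension $k\geqslant 1$, with ideal $\ci_X$, and we set $n=m-k$. We also fix a regular sequence $f_1,\ldots,f_k$ in $\ci_X$ which generates a radical ideal $\ci_C$. Thus $X$ is a union of irreducible components of the reduced complete intersection $C$ defined by $\ci_C$. We do not assume that $X$ is Cohen-Macaulay. We set
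$$f=f_1\cdots f_k,\qquad \theta=\dd f_1\wedge\dots\wedge\dd f_k.$$
\end{notation}

\begin{definition}[\cite{Ale14}, \cite{Pol20}]
\label{def:log}
The modules of \emph{multi-logarithmic $q$-forms} and of \emph{multi-logarithmic $k$-vector fields} are
\begin{align*}
\Omega^q(\log X/C)&=\tfrac1f\left\{\omega\in\Omega^q\ ;\ h\omega\in\ci_C\Omega^q\text{ and }\dd h\wedge\omega\in\ci_C\Omega^{q+1}\text{ for all }h\in\ci_X\right\},\\
\derk&=\left\{\delta\in\Theta^k\ ;\ \langle\delta,\theta\rangle\in\ci_X\right\}.
\end{align*}
The \emph{Jacobian ideal} $\jac$ is the ideal of $\co_X$ generated by the coefficients of $\theta$.
\end{definition}

\begin{remark}
In \cite{Pol20}, the module $\derk$ is defined with a fundamental form $c_X$ in place of $\theta$. By its definition, $c_X$ is congruent to $\theta$ modulo $\ci_X\Omega^k$, so that the module is the same.
\end{remark}

\begin{notation}
We consider the dual free $\co_C$-modules $\bOm=\Omega^k/\ci_C\Omega^k$ and $\bTh=\Theta^k/\ci_C\Theta^k$. We denote by $L\subseteq\bOm$ the image of $f\cdot\omk$, and by $D\subseteq\bTh$ the image of $\derk$.
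\end{notation}

Since $f\cdot\omk$ contains $\ci_C\Omega^k$ and $\derk$ contains $\ci_C\Theta^k$, there are exact sequences of $\co_S$-modules
\begin{gather}
0\longrightarrow\omk\xrightarrow{\ \cdot f\ }\Omega^k\longrightarrow\bOm/L\longrightarrow0,\label{eq:forms}\\
0\longrightarrow\derk\longrightarrow\Theta^k\longrightarrow\bTh/D\longrightarrow0.\label{eq:fields}
\end{gather}
Moreover, the map $\delta\mapsto\langle\delta,\theta\rangle|_X$ induces an isomorphism
\begin{equation}
\label{eq:jac}
\bTh/D\simeq\jac.
\end{equation}

\section{Two duality statements}
\label{sec:dual}

For a module $E$ over a ring $A$, we set $E^\vee=\Hom_A(E,A)$. The \emph{annihilator} of a submodule $U\subseteq E$ is the submodule $U^\perp\subseteq E^\vee$ of the linear forms which vanish on $U$.

\subsection{Forms and vector fields annihilate each other}

\begin{proposition}
\label{prop:ann}
In the dual $\co_C$-modules $\bOm$ and $\bTh$, we have $L^\perp=D$ and $D^\perp=L$. In addition, if $k<m$, then $L\neq\bOm$ and $D\neq\bTh$.
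\end{proposition}

\begin{proof}
The reduced ring $\co_C$ embeds in its total ring of fractions $\prod_ZK_Z$, where $Z$ runs over the irreducible components of $C$ and $K_Z$ is the fraction field of $\co_Z$. As $C$ is reduced, the Jacobian criterion shows that $\dd f_1,\ldots,\dd f_k$ are linearly independent in each $\Omega^1\otimes K_Z$. We define a subspace $V_Z$ of $\Omega^k\otimes K_Z$ by
$$V_Z=K_Z\,\theta\ \text{ if }Z\subseteq X,\qquad V_Z=0\ \text{ otherwise},$$
and we let $W_Z\subseteq\Theta^k\otimes K_Z$ be its annihilator. By linear algebra, $V=\prod_ZV_Z$ and $W=\prod_ZW_Z$ are the annihilators of each other. We claim that
\begin{equation}
\label{eq:generic}
L=V\cap\bOm\qquad\text{and}\qquad D=W\cap\bTh.
\end{equation}

The second equality holds because $\langle\delta,\theta\rangle$ belongs to $\ci_X$ if and only if it vanishes on each component of $X$. For the first one, note that $\omega\in\bOm$ belongs to $L$ if and only if, over each field $K_Z$,
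\begin{equation}
\label{eq:cond}
h\omega=0\quad\text{and}\quad\dd h\wedge\omega=0\qquad\text{for all }h\in\ci_X.
\end{equation}
If $Z\not\subseteq X$, some $h\in\ci_X$ is nonzero in $K_Z$, and \eqref{eq:cond} means that $\omega=0$ over $K_Z$. If $Z\subseteq X$, choose $g\in\co_S$ which vanishes on the other components of $C$ but not on $Z$. For $h\in\ci_X$ we can write $gh=\sum a_if_i$, so that $h=0$ and $g\,\dd h=\sum a_i\,\dd f_i$ over $K_Z$. Hence \eqref{eq:cond} is equivalent to $\dd f_i\wedge\omega=0$ for $i=1,\ldots,k$. Completing $\dd f_1,\ldots,\dd f_k$ to a basis of $\Omega^1\otimes K_Z$, we see that this means $\omega\in K_Z\,\theta$. This proves \eqref{eq:generic}.

By \eqref{eq:generic}, each element of $V$ falls into $L$ after multiplication by a suitable non zero divisor of $\co_C$. An element of $\bTh$ therefore annihilates $L$ if and only if it annihilates $V$, which gives $L^\perp=W\cap\bTh=D$. In the same way, $D^\perp=V\cap\bOm=L$.

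Finally, if $k<m$ and $Z\subseteq X$, then $V_Z$ is a line and $W_Z$ is a hyperplane in spaces of dimension $\binom mk\geqslant2$. Both are proper subspaces, so that $L\neq\bOm$ and $D\neq\bTh$.
\end{proof}

\subsection{Annihilators over a Gorenstein ring}

Let $A$ be a Gorenstein local ring of dimension $n$, for instance $\co_C$. A finitely generated $A$-module is \emph{maximal Cohen-Macaulay} if it is zero or has depth $n$. We need the following textbook fact (see \cite[Theorem 3.3.10]{BH93}), whose usual proof we recall for completeness.

\begin{lemma}
\label{lem:gor}
If $M$ is maximal Cohen-Macaulay, then so is $M^\vee$, and $\Ext^1_A(M,A)=0$.
\end{lemma}

\begin{proof}
If $n=0$, then $A$ is self-injective and the statement is clear. Otherwise, choose $x$ in the maximal ideal which is a non zero divisor on $A$ and on $M$. The module $M/xM$ is maximal Cohen-Macaulay over the Gorenstein ring $B=A/xA$. Reducing a free resolution of $M$ modulo $x$ gives $\Ext^i_A(M,B)=\Ext^i_B(M/xM,B)$, and this module vanishes for $i=1$ by induction on $n$. We thus have an exact sequence
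$$0\to M^\vee\xrightarrow{x}M^\vee\to\Hom_B(M/xM,B)\to\Ext^1_A(M,A)\xrightarrow{x}\Ext^1_A(M,A)\to0.$$
By Nakayama's lemma, $\Ext^1_A(M,A)=0$. Hence $M^\vee/xM^\vee\simeq\Hom_B(M/xM,B)$ is maximal Cohen-Macaulay over $B$ by induction, and $M^\vee$ is maximal Cohen-Macaulay over $A$.
\end{proof}

\begin{lemma}[compare \cite{PS74}]
\label{lem:link}
Let $U$ be a submodule of a free $A$-module $E$ of finite rank. If $E/U$ is maximal Cohen-Macaulay, then so is $E^\vee/U^\perp$.
\end{lemma}

\begin{proof}
The restriction map $E^\vee\to U^\vee$ has kernel $U^\perp$, and it is surjective because $\Ext^1_A(E/U,A)=0$. Thus $E^\vee/U^\perp\simeq U^\vee$. By the depth lemma \cite[Proposition 1.2.9]{BH93}, we have $\depth U\geqslant\min(\depth E,\,1+\depth E/U)=n$. Hence $U$ is maximal Cohen-Macaulay, and so is $U^\vee$.
\end{proof}

\section{Characterization of freeness}
\label{sec:free}

\subsection{Definition and statement}

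\begin{definition}[{\cite[Definition 4.3]{Pol20}}]
The subspace $X$ is \emph{free} if $\jac$ is a Cohen-Macaulay module.
\end{definition}

The next statement gathers Theorem 4.4 of \cite{Pol20} and the characterization by vector fields from Proposition 4.2 of the same paper. Projective dimensions are taken over $\co_S$.

\begin{theorem}
\label{thm:main}
Assume that $k<m$. The modules $\omk$ and $\derk$ have projective dimension at least $k-1$, and the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $X$ is free,
\item[(b)] $\projdim\derk=k-1$,
\item[(c)] $\projdim\omk\leqslant k-1$,
\item[(d)] $\projdim\omk=k-1$.
\end{enumerate}
\end{theorem}

\begin{remark}
\label{rem:point}
If $k=m$, then $X=C$ is the reduced point. In that case $\jac=\C$, the module $\derk$ is isomorphic to the maximal ideal, and $\omk=\frac1f\Omega^m$ is free. Conditions (a), (b) and (c) all hold, whereas (d) and the lower bound for the forms hold only if $m=1$. The hypothesis $k<m$ is therefore necessary as soon as $m\geqslant2$.
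\end{remark}

\subsection{Proof of theorem~\ref{thm:main}}

By proposition~\ref{prop:ann}, the $\co_C$-modules $\bOm/L$ and $\bTh/D$ are nonzero. Let $N$ be one of them. Its depth is the same over $\co_S$ and over $\co_C$, and is at most $n$. The Auslander-Buchsbaum formula \cite[Theorem 1.3.3]{BH93} gives $\projdim N=m-\depth N\geqslant k\geqslant1$. The kernel of a surjection from a free $\co_S$-module onto $N$ therefore has projective dimension $\projdim N-1$, and the sequences \eqref{eq:forms} and \eqref{eq:fields} give
\begin{align*}
\projdim\omk&=k-1+\big(n-\depth(\bOm/L)\big),\\
\projdim\derk&=k-1+\big(n-\depth(\bTh/D)\big).
\end{align*}
This proves the two lower bounds. It also shows that (c) and (d) both mean that $\bOm/L$ is maximal Cohen-Macaulay, and that (b) means that $\bTh/D$ is maximal Cohen-Macaulay. By \eqref{eq:jac}, the latter property is also equivalent to (a), since a nonzero ideal of the reduced equidimensional ring $\co_X$ is a module of dimension $n$.

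It remains to apply lemma~\ref{lem:link} over $\co_C$, together with proposition~\ref{prop:ann}. If $\bTh/D$ is maximal Cohen-Macaulay, then so is $\bOm/D^\perp=\bOm/L$. If $\bOm/L$ is maximal Cohen-Macaulay, then so is $\bTh/L^\perp=\bTh/D$. \qed

\section{Consequences and an example}
\label{sec:rem}

\subsection{Forms of higher degree}

For $q\geqslant k$, let $\mathrm{Der}^q(-\log X)$ be the module of all $\delta\in\Theta^q$ such that $\langle\delta,\theta\wedge\xi\rangle\in\ci_X$ for every $\xi\in\Omega^{q-k}$. The quotient $\Theta^q/\mathrm{Der}^q(-\log X)$ is the Jacobian module of Schulze and Tozzo. The following criterion is part of \cite[Theorem 1.3]{ST18}, where it is stated for $X$ Cohen-Macaulay and $k\geqslant2$.

\begin{proposition}
Let $k\leqslant q<m$. Then $\projdim\Omega^q(\log X/C)\geqslant k-1$, with equality if and only if $\Theta^q/\mathrm{Der}^q(-\log X)$ is a maximal Cohen-Macaulay $\co_C$-module.
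\end{proposition}

\begin{proof}
Define $L$ and $D$ in degree $q$ as we did in degree $k$. Over $K_Z$, the $q$-forms $\omega$ such that $\dd f_i\wedge\omega=0$ for all $i$ are the elements of $\theta\wedge(\Omega^{q-k}\otimes K_Z)$. The dimension $\binom{m-k}{q-k}$ of this space lies strictly between $0$ and $\binom mq$. If we take it as $V_Z$ for $Z\subseteq X$, the proof of proposition~\ref{prop:ann} shows that $L$ and $D$ are proper submodules and are the annihilators of each other. We conclude as above by the Auslander-Buchsbaum formula and lemma~\ref{lem:link}.
\end{proof}

\subsection{A remark and an example}

\begin{remark}
The residue sequence recalled in the introduction identifies the module of multi-residues $\mathcal{R}_X$ with $L$. Since $L=D^\perp=(\bTh/D)^\vee$, we recover from \eqref{eq:jac} the duality $\mathcal{R}_X\simeq\Hom_{\co_C}(\jac,\co_C)$ of \cite[Proposition 3.13]{Pol20}.
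\end{remark}

\begin{example}
Let $X=C\subseteq(\C^4,0)$ be the union of four planes defined by $(xy,zt)$. On each plane, $\theta$ is a multiple of a single coordinate $2$-form, so that by \eqref{eq:generic} both multi-logarithmic modules are direct sums of six ideals. The coefficient of $\partial_x\wedge\partial_z$ in a multi-logarithmic vector field ranges over the ideal $(x,z)$ of one plane. The coefficient of $\frac1f\,\dd x\wedge\dd z$ in a multi-logarithmic form ranges over the ideal $(xy,yt,zt)$ of the three others. These two ideals are linked by $\ci_C$ in the classical sense.

Altogether, $\Omega^2(\log X/C)$ is the sum of four ideals with three generators and two relations, and of two copies of $\ci_C$. Its minimal free resolution is therefore
$$0\to\co_S^{10}\to\co_S^{16}\to\Omega^2(\log X/C)\to0,$$
which agrees with the \textsc{Singular} computation in \cite[\S5.3]{Pol20}.
\end{example}

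\end{document}
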